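\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\T{\mathsf T}
\newcommand\G{\mathsf G}
\newcommand\Ni{\mathcal N}
\newcommand\E{\mathcal E}
\newcommand\eps{\varepsilon}
\newcommand\tp{\mathrm{top}}
\newcommand\soc{\mathrm{soc}}

\title{A Robinson-Schensted Correspondence for Quivers of Classical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

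\begin{document}

\begin{abstract}
We extend Singh's geometric Robinson-Schensted correspondence from matrix Schubert varieties to quivers of types $A$, $D$, $\widehat A$ and $\widehat D$, with any orientation and any dimension vector.
The components of the Steinberg variety are indexed in two ways: by multisegments (together with a Young diagram datum in affine type), and by chains of admissible signed Young diagrams.
We compute the resulting bijection and its inverse by a growth diagram with three local rules.
A change of orientation, and in particular projective duality, acts on the chains by toggles.
\end{abstract}

\maketitle

\section{Introduction}

The Robinson-Schensted correspondence matches permutations with pairs of standard Young tableaux of equal shape.
Steinberg \cite{Ste} recovered it by labelling the components of one conormal variety in two ways, and Singh \cite{Sin} did the same for matrix Schubert varieties.
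There one starts from a linear map $x:V_q\to V_p$ and a full flag in each space, and picks a generic conormal vector $y:V_p\to V_q$.
The pair $(x,y)$ determines a signed Young diagram $\Lambda$, and $yx$, $xy$ determine standard tableaux of shapes $\Lambda^+$, $\Lambda^-$.
The diagram $\Lambda$ is \emph{admissible}, that is, $\sh\Lambda=\Lambda^++\Lambda^-$.
Singh's main theorem says that this is a bijection
\begin{equation}\label{singh}
\{\text{partial permutations of size }p\times q\}\longrightarrow\bigsqcup_{\Lambda\text{ admissible}}SYT(\Lambda^+)\times SYT(\Lambda^-).
\end{equation}

A linear map with two flags is a representation of a quiver of type $A$, of a special dimension vector, in which all arrows but one are injective.
We remove these restrictions, and we allow the types $D$, $\widehat A$ and $\widehat D$ as well.

Fix $n\geq1$, and finite dimensional vector spaces arranged in one of two ways.
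\begin{itemize}
\item \emph{The cycle}: spaces $V_i$, for $i\in\Z/n$.
\item \emph{The forked path}: spaces $V_0,\dots,V_n$, with gradings $V_0=V_0^+\oplus V_0^-$ and $V_n=V_n^+\oplus V_n^-$.
\end{itemize}
Orient the edge between $V_i$ and $V_{i+1}$ arbitrarily.
Let $H$ be the space of families $x=(x_i)$ of linear maps along the edges, and let $K\subset\prod GL(V_i)$ be the subgroup preserving the gradings.
The cycle is a quiver of type $\widehat A_{n-1}$.
For $n\geq2$ the forked path is a quiver of type $\widehat D_{n+2}$, each graded space standing for two leaves.
Taking $V_n=0$ gives the types $A_{n-1}$ and $D_{n+1}$.
In this description the two arrows of a fork point the same way; the remaining orientations are treated in \S\ref{mixed}.

A point of $T^*H$ is a family of maps $a_i:V_i\to V_{i+1}$ and $b_i:V_{i+1}\to V_i$.
The moment map vanishes when $a_{i-1}b_{i-1}=b_ia_i$ at each ungraded vertex, and $b_0a_0$, $a_{n-1}b_{n-1}$ are odd at the graded vertices.
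Call these operators $t_i\in\End V_i$.
The \emph{Steinberg variety} $Z$ consists of the points of the zero fibre at which the $t_i$ are nilpotent.
In types $A$ and $D$ this is the whole zero fibre, which is Lusztig's nilpotent variety \cite{Lus}.

The \emph{tableau} of a point of $Z$ is the list of the signed Young diagrams $\Lambda_i$ of the pairs $(a_i,b_i)$.
For the forked path it also includes the signed Young diagrams $\Sigma_0,\Sigma_n$ of $t_0,t_n$.
These diagrams fit together: $\Lambda_i^+=\lambda_i$ and $\Lambda_i^-=\lambda_{i+1}$, where $\lambda_i$ is the Jordan type of $t_i$, and $\Sigma_0,\Sigma_n$ have shapes $\lambda_0,\lambda_n$.
Let $\mathcal T$ be the set of all lists that fit together in this way, have the signatures prescribed by the $V_i$, and have every $\Lambda_i$ admissible.
We call them \emph{admissible tableaux}.
By Lemma \ref{toggle}, an admissible tableau is the same as a sequence of partitions
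\begin{equation}\label{chain}
\lambda_0\supset\nu_0\subset\lambda_1\supset\nu_1\subset\cdots\subset\lambda_n,\qquad|\lambda_i|=\dim V_i,
\end{equation}
in which neighbours differ by at most one box in each row, and in which either $\lambda_n=\lambda_0$ (cycle) or $\lambda_0,\lambda_n$ carry signs (forked path).
Here $\nu_i$ is the Jordan type of $t$ on $\im x_i$.

The role of partial permutations is played by multisegments.
The quiver is the quotient of an oriented line $\Z$ by a group $\Gamma$, see \S\ref{unroll}.
A \emph{multisegment} $m$ assigns multiplicities $m[p,q]\geq0$ to the segments $[p,q]\subset\Z$; it is $\Gamma$-invariant, and vanishes for $q-p\gg0$.
If a segment is \emph{symmetric}, that is, stable under a reflection in $\Gamma$, its multiplicity is split as $m^++m^-$.
A \emph{core} $\rho$ is a partition (cycle), or a pair $(\rho_0,\rho_n)$ of signed Young diagrams of equal shape (forked path).

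Every $x$ is a direct sum of segments and of a representation whose maps are all invertible.
Recording the segments, and the Jordan data of $t$ on the invertible part, gives each point of $Z$ a \emph{type} $\tau=(m,\rho)$, see \S\ref{types}.
Let $\mathcal M$ be the set of pairs $(m,\rho)$ with the dimension vector of $(V_i)$, and let $Z(\tau)$ be the set of points of type $\tau$.
In types $A$ and $D$ the core is empty, $\mathcal M$ is the set of $K$-orbits in $H$, and $Z(\tau)$ is the conormal bundle of the orbit $\tau$.

\begin{mainTheorem}\label{main:bijection}
For each $\tau\in\mathcal M$, the set $Z(\tau)$ is irreducible of dimension $\dim H$, and the tableau $\T(\tau)$ of its generic point is admissible.
The map $\tau\mapsto\T(\tau)$ is a bijection $\mathcal M\to\mathcal T$, and both sets index the irreducible components of $Z$.
\end{mainTheorem}

The bijection \eqref{singh} is a restriction of this one, see \S\ref{partial}.
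To compute $\T(\tau)$, we attach a Young diagram $\G[p,q]$ to every segment, signed if the segment is symmetric.
The local rules of \S\ref{rules} relate $\G[p,q]$ to $\G[p-1,q]$, $\G[p,q+1]$, $\G[p-1,q+1]$ and $m[p,q]$.
The orientation of the two edges adjacent to $[p,q]$ decides which rule applies.

\begin{mainTheorem}\label{main:forward}
Let $\tau=(m,\rho)\in\mathcal M$.
Label all sufficiently long segments by $\rho$, and compute $\G[p,q]$ for decreasing $q-p$ by the rules \eqref{F1}, \eqref{F2}, \eqref{F3}.
Then $\T(\tau)$ is the sequence \eqref{chain} with $\lambda_i=\G[i,i]$ and $\nu_i=\G[i,i+1]$.
\end{mainTheorem}

\begin{mainTheorem}\label{main:backward}
Let $\T\in\mathcal T$, written as in \eqref{chain}.
Put $\G[i,i]=\lambda_i$ and $\G[i,i+1]=\nu_i$, and compute $\G[p,q]$ and $m[p,q]$ for increasing $q-p$ by the rules \eqref{F1}, \eqref{B2}, \eqref{B3}.
Then $\G[p,q]$ stabilizes to a core $\rho$, and $\T=\T(m,\rho)$.
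\end{mainTheorem}

In \S\ref{duality} we deduce an algorithm for any change of orientation, which contains Singh's description of projective duality.

Several geometric correspondences concern special representations of the quivers above.
Two flags in one space are treated in \cite{Ste,Spa,Ros}, and from the viewpoint of preprojective algebras by Karp and Thomas \cite{KT}.
Fresse and Nishiyama \cite{FN1,FN2} treat two flags and a subspace of $V_q\oplus V_p$.
Trapa \cite{Tra} treats a flag in a graded space, which is a representation of type $D$.
In all these cases the quiver has finite type, and all but at most two arrows are injective.
Ma, Qiu, Yun and Zou \cite{MQYZ} relate such conormal varieties for dual pairs to the theta correspondence.
Garver, Patrias and Thomas \cite{GPT}, and Dequ\^ene \cite{Deq}, obtain bijections on certain subcategories of representations from a different operator, the generic nilpotent endomorphism.

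Admissibility and Lemma \ref{dimLemma} are due to Singh.
The rules \eqref{F1} and \eqref{F2} are the known local rules for the Knuth and Burge correspondences, applied to conjugate partitions \cite{Fom,vL2}; for the geometric meaning of growth diagrams for two flags, see \cite{vL1}.
Purely combinatorial bijections with sequences such as \eqref{chain} appear in work of Pak and Postnikov \cite{PP} and, on the cycle, in Langer's proof \cite{Lan} of Borodin's identity \cite{Bor}.
To our knowledge, the geometric correspondence for general representations and the signed rules \eqref{F3}, \eqref{B3} are new.
Our method needs the quiver to be a quotient of a line.
It does not apply to the types $E$ and $\widehat E$, or to the mirabolic correspondence \cite{Trv,Ngu}.

\section{The Steinberg Variety}
\label{sec:steinberg}
The ground field is $\C$.
A property holds \emph{generically} on an irreducible constructible set if it holds on a dense open subset.
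The properties we consider are constructible, so it suffices to verify them on a dense subset.

\subsection{Unrolling the Quiver}\label{unroll}
For the cycle, let $\Gamma$ be generated by the translation $i\mapsto i+n$ of $\Z$.
For the forked path, let $\Gamma$ be generated by the reflections $s_0:i\mapsto-i$ and $s_n:i\mapsto2n-i$.
Put $\sgn\gamma=-1$ for reflections and $\sgn\gamma=1$ for translations.
The group $\Gamma$ acts freely on the edges $\{i,i+1\}$, and the orientation of the quiver lifts to a $\Gamma$-invariant orientation of the line.
Put $\eps_e=1$ if the edge $e$ points to the right, and $\eps_e=-1$ otherwise.
Then $\eps_{\gamma e}=\sgn(\gamma)\eps_e$.

A \emph{representation} $X$ consists of finite dimensional spaces $X_i$ for $i\in\Z$, maps $x_e$ along the edges, and an action of $\Gamma$ by isomorphisms $X_i\to X_{\gamma i}$ that respects the $x_e$.
A point of $H$ extends to such a representation, with $s_0$ and $s_n$ acting on $V_0$ and $V_n$ by the grading involutions.
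The $K$-orbits in $H$ are the isomorphism classes of representations with the given dimension vector.

\subsection{The Conormal Space}\label{conormal}
Using the trace pairing, write a point of $T^*H$ as $(x,y)$, with $y_e$ going against the edge $e$.
The maps $(a,b)$ of the introduction are $(x_e,y_e)$ if $\eps_e=1$, and $(-y_e,x_e)$ if $\eps_e=-1$.

Let $N(X)$ be the conormal space at $x$ to the $K$-orbit of $x$.
It is the set of $y$ for which the moment map vanishes at $(x,y)$.
In unrolled form, it is the space of $\Gamma$-equivariant families $(y_e)$ for which there are operators $t_i$ with
\[
t_i=\eps_ey_ex_e\ \text{ if $i$ is the tail of $e$},\qquad t_i=\eps_ex_ey_e\ \text{ if $i$ is the head of $e$}.
\]
The family $t$ commutes with the $x_e$, and satisfies $\gamma t=\sgn(\gamma)t\gamma$.
We call a family with these two properties a \emph{twisted endomorphism} of $X$.
As $N(X)$ is a conormal space,
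\begin{equation}\label{dimN}
\dim N(X)=\dim H-\dim K+\dim\Aut X.
\end{equation}
If one $t_i$ is nilpotent, then all are.
In particular, $t$ is nilpotent whenever some $V_i$ is zero.

\begin{lemma}\label{factor}
Let $x:V\to W$ intertwine operators $t_V$ and $t_W$.
There is a map $y$ with $yx=t_V$ and $xy=t_W$ if and only if $t_V(\ker x)=0$ and $t_W(W)\subset\im x$.
These maps $y$ form an affine space over $\Hom(\coker x,\ker x)$.
\end{lemma}
\begin{proof}
The conditions are clearly necessary.
If they hold, put $y(xv)=t_Vv$ on $\im x$.
On a complement of $\im x$, let $y$ be any lift of $t_W$ through $x$.
\end{proof}

In particular, suppose that each $x_e$ is injective or surjective.
Then $N(X)$ is the space of twisted endomorphisms that act by zero on every $\ker x_e$ and every $\coker x_e$.

\section{Signed Young Diagrams}
\label{sec:syd}
In this section we show that admissible tableaux index the subvarieties of maximal dimension in a natural partition of $Z$.

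\subsection{Nilpotent Orbits}\label{orbits}
We write $\lambda(i)$ for the rows and $\lambda'(j)$ for the columns of a partition $\lambda$.
A \emph{column strip} is a skew diagram with at most one box in each row.
The variety $\Ni(\lambda)$ of nilpotent matrices of Jordan type $\lambda$ has dimension
\begin{equation}\label{dimOrbit}
\dim\Ni(\lambda)=|\lambda|(|\lambda|+1)-2\sum_i i\lambda(i).
\end{equation}
The centralizer of a matrix in the general linear group is connected, being open in a vector space.

A \emph{signed Young diagram} is a Young diagram with signs alternating along each row, up to permutation of rows of equal length.
An odd nilpotent operator on a graded space $V^+\oplus V^-$ has a homogeneous Jordan basis.
We draw the basis as a signed Young diagram $\Lambda$, so that the operator moves each box one step to the left.
This classifies the $GL(V^+)\times GL(V^-)$-orbits $\mathcal O(\Lambda)$ of such operators \cite[Ch.~9]{CM}, and by \cite{KR},
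\begin{equation}\label{half}
\dim\mathcal O(\Lambda)=\tfrac12\dim\Ni(\sh\Lambda).
\end{equation}
The number of boxes of sign $\eps$ in the first $j$ columns is the dimension of the kernel of the $j^{th}$ power on $V^\eps$.
These numbers determine $\Lambda$.

\subsection{Admissible Diagrams}
A pair of maps $a:V\to W$ and $b:W\to V$, with $ba$ nilpotent, is an odd nilpotent operator on $V\oplus W$.
We give $V$ the sign $+$.
Let $\Lambda$ be the diagram of the pair.
The Jordan types $\Lambda^+$ of $ba$ and $\Lambda^-$ of $ab$ list the numbers of $+$ boxes and of $-$ boxes in the rows of $\Lambda$, in decreasing order.
Thus $\Lambda$ is admissible precisely when its $i^{th}$ row has $\Lambda^+(i)$ boxes $+$ and $\Lambda^-(i)$ boxes $-$, for all $i$.

\begin{lemma}[cf.\ \cite{Sin}]\label{dimLemma}
Fix $t_V\in\Ni(\Lambda^+)$ and $t_W\in\Ni(\Lambda^-)$.
The set $F(\Lambda)$ of pairs $(a,b)\in\mathcal O(\Lambda)$ with $ba=t_V$ and $ab=t_W$ is irreducible, and
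\[
\dim F(\Lambda)\leq\dim V\dim W-\tfrac12\dim\Ni(\Lambda^+)-\tfrac12\dim\Ni(\Lambda^-),
\]
with equality if and only if $\Lambda$ is admissible.
\end{lemma}
\begin{proof}
The set $F(\Lambda)$ is a fibre of the equivariant map $\mathcal O(\Lambda)\to\Ni(\Lambda^+)\times\Ni(\Lambda^-)$.
It is therefore one orbit of a product of two centralizers, and so is irreducible.
Its dimension is $\frac12\dim\Ni(\sh\Lambda)-\dim\Ni(\Lambda^+)-\dim\Ni(\Lambda^-)$.
By the rearrangement inequality,
\[
\sum i\,(\sh\Lambda)(i)\geq\sum i\Lambda^+(i)+\sum i\Lambda^-(i),
\]
with equality exactly when $\Lambda$ is admissible.
Now apply \eqref{dimOrbit}.
\end{proof}

\begin{lemma}\label{toggle}
Fix partitions $\lambda$ and $\mu$.
For $(a,b)$ of admissible type $\Lambda$ with $\Lambda^+=\lambda$ and $\Lambda^-=\mu$, let $\nu$ be the Jordan type of $ab$ on $\im a$, and $\nu^*$ that of $ba$ on $\im b$.
Each of $\Lambda\mapsto\nu$ and $\Lambda\mapsto\nu^*$ is a bijection onto the set of partitions that are contained in both $\lambda$ and $\mu$ and differ from both by column strips.
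Moreover, for $j\geq1$,
\begin{equation}\label{eqToggle}
\nu'(j)+(\nu^*)'(j)=\min\big(\lambda'(j),\mu'(j)\big)+\max\big(\lambda'(j+1),\mu'(j+1)\big).
\end{equation}
\end{lemma}
\begin{proof}
Both sets are empty unless $|\lambda(i)-\mu(i)|\leq1$ for all $i$, so assume this.
Write $u_j$ and $l_j$ for the minimum and the maximum in \eqref{eqToggle}.
The condition on column strips says that $l_j\leq\nu'(j)\leq u_j$ for all $j$.

If $\lambda(i)\neq\mu(i)$, the $i^{th}$ row of $\Lambda$ is forced, and contributes the part $\min(\lambda(i),\mu(i))$ to both $\nu$ and $\nu^*$.
The indices with $\lambda(i)=\mu(i)=j$ are those with $l_j<i\leq u_j$.
Each of these rows can be signed in two ways, contributing $(j,j-1)$ or $(j-1,j)$ to $(\nu,\nu^*)$.
If $k_j$ of them are signed in the first way, then $\nu'(j)=l_j+k_j$ and $(\nu^*)'(j)=u_j-k_j$.
The numbers $0\leq k_j\leq u_j-l_j$ are arbitrary and determine $\Lambda$.
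\end{proof}

\begin{proposition}\label{ZT}
Let $\T$ be a list of diagrams that fit together as in the introduction, not necessarily admissible.
The set $Z(\T)$ of points of $Z$ with tableau $\T$ is irreducible.
Its dimension is at most $\dim H$, with equality if and only if $\T$ is admissible.
\end{proposition}
\begin{proof}
Send a point of $Z(\T)$ to the family $(t_i)$.
The image is a single orbit of the connected group $K$.
It is the product of the $\Ni(\lambda_i)$ over the ungraded vertices and of the $\mathcal O(\Sigma_i)$ over the graded ones.
The fibre is $\prod F(\Lambda_i)$, so $Z(\T)$ is irreducible.

An ungraded vertex contributes $\dim\Ni(\lambda_i)$ to the dimension of the image, and meets two ends of edges.
A graded vertex contributes $\frac12\dim\Ni(\lambda_i)$, by \eqref{half}, and meets one.
On adding the inequalities of Lemma \ref{dimLemma}, all terms $\dim\Ni(\lambda_i)$ cancel, and $\sum\dim V_i\dim V_{i+1}=\dim H$ remains.
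\end{proof}

\subsection{Twisting}\label{twist}
Take a point of $Z(\T)$, an edge of the quiver, and one end $i$ of that edge.
Let $g\in GL(V_i)$ commute with $t_i$; it need not preserve a grading.
Change the two maps on this edge by letting $g$ act at the chosen end, and leave everything else alone.
This \emph{twist} changes no $t_j$ and no $\Lambda_j$, so it preserves $Z(\T)$.

The centralizer of $t_i$ is irreducible and contains the identity.
Hence \emph{a constructible property that holds for the generic twist of every point of $Z(\T)$ holds generically on $Z(\T)$}.
The same is true of simultaneous twists on two edges.

\section{Multisegments}
\label{sec:multi}
We now partition $Z$ by types, and prove Theorem \ref{main:bijection}.

\subsection{Two Kinds of Representations}
For a segment $J$, let $\C_J$ have the space $\C$ at each vertex of $J$, zero elsewhere, and identity maps inside $J$.
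For a multisegment $m$, put $X_m=\bigoplus_J\C^{m[J]}\otimes\C_J$.
The group $\Gamma$ permutes the summands.
The reflection stabilizing a symmetric $J$ acts on $\C^{m[J]}$ with eigenspaces of dimensions $m^\pm[J]$.

For a finite dimensional $\Gamma$-module $(R,\pi)$, let $X_\pi$ have the space $R$ at every vertex and identity maps on all edges, with $\Gamma$ acting through $\pi$.
Any representation whose maps are all invertible is isomorphic to some $X_\pi$.
We have
\[
N(X_\pi)=\{t\in\End R\mid\pi(\gamma)t=\sgn(\gamma)t\pi(\gamma)\ \text{ for all }\gamma\}.
\]

\subsection{Cells}\label{cells}
Given $X$, we define a space $X[J]$ for each segment $J$; these are instances of Kinser's rank functors \cite{Kin}.
Whenever $J'$ is obtained from $J$ by adding one edge, there will be an injection $X[J']\to X[J]$ if that edge points into $J$, and a surjection $X[J]\to X[J']$ if it points out of $J$.

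Let $X[p,p]=X_p$, and let $X[p,p+1]$ be the image of the map on the edge $\{p,p+1\}$.
Suppose that
\[
U=X[p,q],\qquad V=X[p-1,q],\qquad W=X[p,q+1]
\]
are defined.
We define $I=X[p-1,q+1]$, and an auxiliary space $M$, according to the directions of the edges $\{p-1,p\}$ and $\{q,q+1\}$.
\begin{itemize}
\item \emph{Inward}: both point into $[p,q]$. Then $V,W\subset U$. Put $I=V\cap W$ and $M=U/(V+W)$.
\item \emph{Outward}: both point out of $[p,q]$. Then $V=U/V'$ and $W=U/W'$. Put $I=U/(V'+W')$ and $M=V'\cap W'$.
\item \emph{Parallel}: after exchanging the names $V$ and $W$ if necessary, $V\subset U$ and $W=U/W'$. Let $I$ be the image of $V$ in $W$, and put $M=W'/(V\cap W')$.
\end{itemize}
We call these data the \emph{cell} of $[p,q]$, and put $m_X[p,q]=\dim M$.
In each case,
\begin{equation}\label{dimCell}
\dim U=\dim V+\dim W-\dim I+\dim M.
\end{equation}
The cell of a symmetric segment is inward or outward.
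Its reflection $s$ exchanges $V$ and $W$, and grades $U$, $I$ and $M$.
We put $m_X^\pm[p,q]=\dim M^\pm$.

These constructions are additive and functorial.
Induction on $q-p$ shows that $\C_{J'}[J]$ is $\C$ if $J\subset J'$ and is zero otherwise, and that $M$ is nonzero only for $J=J'$.
Also $X_\pi[J]=R$ for all $J$.
Hence $m_X=m$ for $X=X_m\oplus X_\pi$.

\subsection{Layers}
For $k\geq0$, order the spaces $X[p,q]$ with $q-p\in\{k,k+1\}$ by the value of $p+q$.
With the maps between them, they form a representation $X^k$ of a new oriented line, with $n$ replaced by $2n$.
We call $X^k$ the $k^{th}$ \emph{layer} of $X$.
All its maps are injective or surjective.
One passes from $X^k$ to $X^{k+1}$ by replacing $U$ with $I$ in each cell with $q-p=k$.

\begin{lemma}\label{layers}
\begin{enumerate}
\item Up to isomorphism, $X$ is determined by $X^0$, and $X^k$ is determined by $X^{k+1}$ and the multiplicities $m_X[p,p+k]$, with their signs.
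\item Passing to the induced operators gives surjective linear maps
\[
N(X)\to N(X^0)\to N(X^1)\to\cdots.
\]
The dimensions of their kernels depend only on the (graded) dimensions of the spaces $X[J]$.
The operator $t$ is nilpotent on one layer if and only if it is nilpotent on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
One recovers $X$ from $X^0$ by composing maps, and the assertions on $N(X)\to N(X^0)$ follow from Lemma \ref{factor}.
For the other steps, it is enough to treat one cell in each $\Gamma$-orbit, equivariantly for its stabilizer.

In an inward cell, $U\cong(V\oplus_IW)\oplus M$, which proves (1).
If $t\in N(X^k)$, then $t(U)\subset V\cap W=I$, so $t$ acts by zero on $V/I$ and $W/I$.
Conversely, suppose $t\in N(X^{k+1})$.
Its values on $V$ and $W$ define a map $V+W\to I$, and the possible $t_U$ are all extensions of this map to $U\to I$.
They form an affine space over $\Hom(M,I)$.
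In a symmetric cell, choose the complement of $V+W$ to be $s$-stable, and use odd extensions.
Outward cells are dual to inward ones.

In a parallel cell, write $\iota:V\to U$ and $\varpi:U\to W$ for the two maps, and put $x=\varpi\iota$.
Fix a complement $W_1$ of $I$ in $W$.
Then $U\cong V\oplus W_1\oplus M$, with $\varpi$ equal to $x$, the inclusion, and zero on the three summands.
This proves (1).
An operator $t_U$ kills $\ker\varpi$ and has image in $V$ if and only if $t_U=\iota y\varpi$ for a (unique) $y:W\to V$.
It then induces $yx$ on $V$ and $xy$ on $W$.
So (2) follows from Lemma \ref{factor}.

Finally, two adjacent spaces in a layer differ by a kernel or cokernel on which $t$ is zero.
Hence $t$ is nilpotent on one if and only if it is nilpotent on the other.
\end{proof}

The next statement is a form of the classification of representations of these quivers \cite{DR}.

\begin{proposition}\label{classify}
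Every representation $X$ is isomorphic to $X_m\oplus X_\pi$, where $m=m_X$, and $\pi$ is unique up to isomorphism.
\end{proposition}
\begin{proof}
The dimension of $X[J]$ weakly decreases as $J$ grows.
Choose $J_0$ for which it is minimal.
Every sufficiently long segment contains a $\Gamma$-translate of $J_0$.
So for $k\gg0$ all maps of $X^k$ are invertible, and $X^k$ is given by a $\Gamma$-module $\pi$.
In particular, $m=m_X$ vanishes on long segments.
The representations $X$ and $X_m\oplus X_\pi$ have the same multiplicities and isomorphic $k^{th}$ layers, so they are isomorphic by Lemma \ref{layers}(1).
Uniqueness holds because $\pi$ is read off from $X^k$.
\end{proof}

\subsection{Types}\label{types}
Let $(x,y)\in Z$, and let $(R,\pi)$ be the $\Gamma$-module just found, so that $R=X[J]$ for long segments $J$.
Then $t$ induces a nilpotent element $t_R\in N(X_\pi)$.
For the cycle, let $\rho$ be its Jordan type.
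For the forked path, let $\rho_0$ and $\rho_n$ be its signed Young diagrams for the gradings $\pi(s_0)$ and $\pi(s_n)$.
The \emph{type} of $(x,y)$ is $(m_X,\rho)$.

The dimension vector of a pair $(m,\rho)$ is that of $X_m\oplus X_\pi$, for any $\pi$ with the dimension and signatures of $\rho$.
Fix $\tau=(m,\rho)\in\mathcal M$ and a space $R$ of that dimension, and put
\[
\E(\tau)=\{(\pi,y)\mid y\in N(X_m\oplus X_\pi),\ t_R\text{ is nilpotent of type }\rho\}.
\]

\begin{proposition}\label{Ztau}
The set $\E(\tau)$ is irreducible, and $Z(\tau)$ is irreducible of dimension $\dim H$.
A constructible property of isomorphism classes holds generically on $\E(\tau)$ if and only if it holds generically on $Z(\tau)$.
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the variety of actions $\pi$ on $R$ with the given signatures.
For the cycle it is $GL(R)$.
For the forked path it is $GL(R)/K_0\times GL(R)/K_n$, where $K_c$ is the centralizer of $\pi(s_c)$.
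For every $\pi\in\mathcal P$,
\begin{equation}\label{dimP}
\dim N(X_\pi)+\dim\big(GL(R)\cdot\pi\big)=\dim\mathcal P.
\end{equation}
Indeed, for the cycle, $N(X_\pi)$ is the commutant of $\pi$.
For the forked path, it is the orthogonal of $\mathfrak k_0+\mathfrak k_n$ for the trace form, while the stabilizer of $\pi$ has Lie algebra $\mathfrak k_0\cap\mathfrak k_n$.

Let $\mathcal R$ be the set of pairs $(\pi,t_R)$ of type $\rho$, and project it to the conjugacy class $\Ni$ of $t_R$.
For the cycle, the fibre is the centralizer of $t_R$.
For the forked path, the fibre is a product of two orbits of this centralizer, of dimensions $\dim GL(R)/K_c-\frac12\dim\Ni$ by \eqref{half}.
In both cases $\mathcal R$ is irreducible of dimension $\dim\mathcal P$.

By Lemma \ref{layers}(2), the fibres of $\E(\tau)\to\mathcal R$ are nonempty affine spaces of constant dimension $\dim N(X)-\dim N(X_\pi)$, where $X=X_m\oplus X_\pi$.
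They are cut out by linear equations depending algebraically on the base.
So $\E(\tau)$ is an affine bundle over $\mathcal R$, and is irreducible.

Let $\widetilde\E\to\E(\tau)$ be the $K$-torsor of graded identifications of the spaces of $X$ with the $V_i$.
By Proposition \ref{classify} and Lemma \ref{layers}(2), the natural map $\widetilde\E\to T^*H$ has image $Z(\tau)$.
This gives the irreducibility of $Z(\tau)$ and the last assertion.
A fibre consists of the pairs formed by an action $\pi$ and an isomorphism of $X_m\oplus X_\pi$ with the given representation.
It has dimension $\dim(GL(R)\cdot\pi)+\dim\Aut X$.
Thus
\[
\dim Z(\tau)=\dim K+\dim\mathcal P+\dim N(X)-\dim N(X_\pi)-\dim(GL(R)\cdot\pi)-\dim\Aut X,
\]
which equals $\dim H$ by \eqref{dimN} and \eqref{dimP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:bijection}]
The finitely many sets $Z(\tau)$ partition $Z$, and are irreducible and constructible of dimension $\dim H$.
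So their closures are distinct, and are the irreducible components of $Z$.
The sets $Z(\T)$ also partition $Z$.
By Proposition \ref{ZT}, the components are the closures of those $Z(\T)$ with $\T$ admissible, each occurring once.
Comparing the two labellings gives the theorem.
\end{proof}

\subsection{Partial Permutations}\label{partial}
Consider the quiver
\[
E_1\to\cdots\to E_{q-1}\to V_q\to V_p\leftarrow F_{p-1}\leftarrow\cdots\leftarrow F_1,\qquad\dim E_i=\dim F_i=i.
\]
The open subset of $H$ on which the maps of both arms are injective is a principal $\prod GL(E_i)\times\prod GL(F_i)$-bundle over the variety of two flags and a map $V_q\to V_p$.
Its orbits are therefore indexed by partial permutations, and the conormal bundles correspond.

A map $x_i$ is injective if and only if $\nu_i$ equals the partition at its tail.
Imposing this on both arms turns an admissible tableau into two standard tableaux and the admissible diagram of the middle edge.
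So Theorem \ref{main:bijection} restricts to \eqref{singh}.

\section{Combinatorial Description of the Bijection}
\label{sec:comb}
In this section we state the local rules, and prove Theorems \ref{main:forward} and \ref{main:backward}.

\subsection{The Local Rules}\label{rules}
Fix a segment $[p,q]$, write $m=m[p,q]$, and put
\[
\kappa=\G[p,q],\quad\lambda=\G[p-1,q],\quad\mu=\G[p,q+1],\quad\nu=\G[p-1,q+1].
\]
Let $|\kappa/\nu|_{\geq j}$ be the number of boxes of $\kappa$ in columns $j,j+1,\dots$, minus the same number for $\nu$.
Define $|\kappa/\nu|_{\leq j}$ likewise.
A superscript $\eps=\pm$ means that only boxes of sign $\eps$ are counted.
Let $r_j(\nu)$ be the number of rows of length $j$, and $r_j^\eps(\nu)$ the number of those whose last box has sign $\eps$.
Put $r_0=r_0^\eps=\infty$.
Signs are ignored in formulas without a superscript $\eps$.
The index $j$ runs over the positive integers.

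\emph{Parallel cells.}
\begin{equation}\label{F1}\tag{F1}
\begin{aligned}
\kappa'(1)&=\max\big(\lambda'(1),\mu'(1)\big)+m,\\
\kappa'(j+1)&=\max\big(\lambda'(j+1),\mu'(j+1)\big)+\min\big(\lambda'(j),\mu'(j)\big)-\nu'(j).
\end{aligned}
\end{equation}
These equations can be solved either for $\kappa$, or for $\nu$ and $m$.

\emph{Inward or outward cells that are not symmetric.}
\begin{align}
|\kappa/\nu|_{\geq j}&=\min\big(|\kappa/\nu|_{\geq j+1}+r_{j-1}(\nu),\ |\lambda/\nu|_{\geq j}+|\mu/\nu|_{\geq j}+m\big),\label{F2}\tag{F2}\\
|\kappa/\nu|_{\leq j}&=\min\big(|\kappa/\nu|_{\leq j-1}+r_j(\kappa),\ |\kappa/\lambda|_{\leq j}+|\kappa/\mu|_{\leq j}\big).\label{B2}\tag{B2}
\end{align}
The first recursion starts from $0$ at large $j$, and computes $\kappa$.
The second starts from $0$ at $j=0$, and computes $\nu$.
Then $m=|\kappa|-|\lambda|-|\mu|+|\nu|$.

\emph{Symmetric cells.}
Here $\lambda=\mu$, and $\kappa$, $\nu$ are signed.
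If the cell is inward, then for each sign $\eps$,
\begin{align}
|\kappa/\nu|^\eps_{\geq j}&=\min\big(|\kappa/\nu|^\eps_{\geq j+1}+r^{-\eps}_{j-1}(\nu),\ |\lambda/\nu|_{\geq j}+m^\eps\big),\label{F3}\tag{F3}\\
|\kappa/\nu|^\eps_{\leq j}&=\min\big(|\kappa/\nu|^\eps_{\leq j-1}+r^\eps_j(\kappa),\ |\kappa/\lambda|_{\leq j}\big),\label{B3}\tag{B3}
\end{align}
and $m^\eps=|\kappa/\nu|^\eps-|\lambda/\nu|$.
If the cell is outward, the same formulas apply after reversing every row of $\kappa$ and of $\nu$.

For the forked path, labelling long segments by $\rho$ means the following.
A symmetric segment with centre in $\Gamma\cdot0$ (resp.\ $\Gamma\cdot n$) gets $\rho_0$ (resp.\ $\rho_n$), and any other segment gets their common shape.

\subsection{The Top of a Nilpotent Operator}\label{top}
Let $t$ be nilpotent of type $\kappa$ on $U$.
Put $\overline U=U/tU$, and let $\overline U_j$ be the image of $\ker t^j$.
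Then $\dim\overline U_j/\overline U_{j-1}=r_j(\kappa)$.
If $t$ is odd, the part of sign $\eps$ has dimension $r_j^\eps(\kappa)$.
The generator of a Jordan block of size $j$ may be sent to any vector of $\ker t^j$ by a map commuting with $t$.
So the centralizer of $t$ in $GL(U)$ maps onto the stabilizer of the flag $\overline U_\bullet$.

Suppose $tU\subset V\subset U$, and let $\lambda$ be the type of $t$ on $V$.
Then
\begin{align}
|\kappa/\lambda|_{\leq j}&=\rk\big(\overline U_j\to U/V\big),\label{rankLow}\\
|\kappa/\lambda|_{\geq j}&=\rk\big(t:U/V\to\overline V/\overline V_{j-2}\big)\qquad(j\geq2).\label{rankHigh}
\end{align}
The first formula compares the kernels of $t^j$ on $U$ and on $V$.
For the second, the left side is $\dim t^{j-1}U/t^{j-1}V$, and $t^{j-2}$ induces an isomorphism $\overline V/\overline V_{j-2}\to t^{j-2}V/t^{j-1}V$.
If $t$ is odd and $V$ is graded, both formulas hold for the boxes of sign $\eps$, with the source replaced by its part of sign $\eps$.

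\begin{lemma}\label{generic}
Let $0=A_0\subset A_1\subset\cdots\subset A_r=A$ be subspaces, with stabilizer $P\subset GL(A)$.
\begin{enumerate}
\item For a linear map $\phi:A\to E$, the maps $\phi g$, $g\in P$, are dense in the space of maps $\psi$ with $\psi(A_j)\subset\phi(A_j)$ for all $j$.
\item Let $E_1\subset\cdots\subset E_r$ be subspaces of $E$, and let $\psi$ be generic among the maps with $\psi(A_j)\subset E_j$ for all $j$.
Then
\[
\dim\psi(A_j)=\min\big(\dim\psi(A_{j-1})+\dim A_j/A_{j-1},\ \dim E_j\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a basis of $A$ adapted to the flag.
Lifting the images of the basis vectors shows that each $\psi$ in (1) equals $\phi\xi$ for some endomorphism $\xi$ preserving the flag.
The group $P$ is dense among such endomorphisms.
In (2), the basis vectors that lie in $A_j$ but not in $A_{j-1}$ go to generic vectors of $E_j$, and $E_j$ contains $\psi(A_{j-1})$.
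\end{proof}

\begin{proposition}\label{growth}
Let $\tau\in\mathcal M$.
For each segment $J$, let $\G[J]$ be the Jordan type of $t$ on $X[J]$ at a generic point of $Z(\tau)$, signed if $J$ is symmetric.
Then every cell satisfies all the rules of \S\ref{rules} that apply to it.
\end{proposition}
\begin{proof}
\emph{Passing to layers.}
The $k^{th}$ layer of $X_m\oplus X_\pi$ is $X_{m^k}\oplus X_\pi$, for a multisegment $m^k$ on the new line that does not depend on $\pi$.
Put $\tau^k=(m^k,\rho)$.
By Lemma \ref{layers}(2) we have surjective morphisms
\begin{equation}\label{transport}
\E(\tau)\to\E(\tau^k)\to\E(\tau^{k+1}).
\end{equation}
By Proposition \ref{Ztau} and Theorem \ref{main:bijection}, a property that holds generically on $Z(\T(\tau^k))$ therefore holds for the $k^{th}$ layer of a generic point of $Z(\tau)$.

Now fix a cell $(U,V,W,I)$ with $q-p=k$.
The formula for $m$ is \eqref{dimCell}.

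\emph{Parallel cells.}
Use the notation $x=\varpi\iota$ and $t_U=\iota y\varpi$ from the proof of Lemma \ref{layers}.
Delete the $\Gamma$-orbit of the vertex $U$ from $X^k$, composing the two maps at each deleted vertex.
No reflection fixes $U$, so the result $Y$ is again a representation of a cycle or forked path.
It has the form $X_{m'}\oplus X_\pi$, with $m'$ independent of $\pi$.
Up to the sign $\eps_e$, replacing $t_U$ by $y$ identifies $N(X^k)$ with $N(Y)$.
So $\E(\tau^k)$ maps onto $\E(m',\rho)$.
By Theorem \ref{main:bijection} for this quiver, the pair $(x,y)$ is generically admissible.

The types of $t$ on $V$, $W$ and $\im x=I$ are $\lambda$, $\mu$ and $\nu$, up to exchanging $\lambda$ and $\mu$.
Let $\nu^*$ be its type on $\im y$.
We have $t_U^j=\iota(yx)^{j-1}y\varpi$, so the rank of $t_U^j$ is the rank of $t^{j-1}$ on $\im y$.
Hence $\kappa'(j+1)=(\nu^*)'(j)$, and \eqref{eqToggle} gives the second line of \eqref{F1}.
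Summing \eqref{eqToggle} over $j$ gives
\[
|\nu|+|\nu^*|=|\lambda|+|\mu|-\max\big(\lambda'(1),\mu'(1)\big).
\]
As $\kappa'(1)=|\kappa|-|\nu^*|$, the first line follows from \eqref{dimCell}.

\emph{Inward cells: the rules \eqref{B2} and \eqref{B3}.}
We work in the $k^{th}$ layer.
Let $\phi_V:\overline U\to U/V$ and $\phi_W:\overline U\to U/W$ be the projections.
Since $I=V\cap W$, formula \eqref{rankLow} gives
\[
|\kappa/\nu|_{\leq j}=\dim(\phi_V,\phi_W)(\overline U_j).
\]
If the cell is not symmetric, the two edges at $U$ lie in different $\Gamma$-orbits, so we may twist them independently at $U$.
By \S\ref{top} and Lemma \ref{generic}(1), the generic twist makes $(\phi_V,\phi_W)$ generic among the maps that send each $\overline U_j$ into $\phi_V(\overline U_j)\oplus\phi_W(\overline U_j)$.
This last space has dimension $|\kappa/\lambda|_{\leq j}+|\kappa/\mu|_{\leq j}$.
So Lemma \ref{generic}(2) gives \eqref{B2} for the generic twist of any point.
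By \S\ref{twist}, the rule holds generically.

If the cell is symmetric, then $W=sV$, so $I^\eps=V\cap U^\eps$ and
\[
|\kappa/\nu|^\eps_{\leq j}=\dim\phi_V(\overline U{}_j^\eps).
\]
Twist the edge $V\to U$ by the full centralizer of $t$ in $GL(U)$.
This makes $\phi_V$ generic among the maps that send each $\overline U_j$ into a fixed space $E_j$ of dimension $|\kappa/\lambda|_{\leq j}$.
The flag $\overline U_\bullet$ is graded, so the restriction of $\phi_V$ to $\overline U{}^\eps$ is generic among the maps that send each $\overline U{}^\eps_j$ into $E_j$.
This gives \eqref{B3}.

\emph{Inward cells: the rules \eqref{F2} and \eqref{F3}.}
Now we work in the $(k+1)^{st}$ layer.
Write $U/I=V/I\oplus W/I\oplus M$, and let $(f_V,f_W,f_M):U/I\to\overline I$ be induced by $t$.
The maps $f_V$ and $f_W$ are determined by a point of $\E(\tau^{k+1})$.
By the proof of Lemma \ref{layers}, the fibre of \eqref{transport} over that point is an affine space, mapping onto the space of all possible $f_M$.
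It therefore suffices to compute $\kappa$ for generic $f_M$, after generic twists at $I$.

For $j\geq2$, put $A_j=(\overline I/\overline I_{j-2})^*\subset\overline I{}^*$.
These subspaces increase as $j$ decreases, and $\dim A_j/A_{j+1}=r_{j-1}(\nu)$.
By \eqref{rankHigh},
\[
|\kappa/\nu|_{\geq j}=\dim(f_V^*,f_W^*,f_M^*)(A_j),\qquad|\lambda/\nu|_{\geq j}=\dim f_V^*(A_j),
\]
and similarly for $\mu$.
Suppose the cell is not symmetric.
After generic twists of the two edges at $I$, the map $(f_V^*,f_W^*,f_M^*)$ is generic among the maps that send each $A_j$ into $f_V^*(A_j)\oplus f_W^*(A_j)\oplus M^*$.
Lemma \ref{generic}(2) gives \eqref{F2} for $j\geq2$.
For $j=1$, the rule is \eqref{dimCell}.

If the cell is symmetric, the map $v\mapsto v+\eps sv$ gives an identification
\[
(U/I)^\eps=V/I\oplus M^\eps.
\]
This proves the formula for $m^\eps$, and \eqref{F3} for $j=1$.
For $v\in V$, the vector $t(v+\eps sv)=tv-\eps stv$ is twice the component of $tv$ of sign $-\eps$.
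So the transpose of $t:(U/I)^\eps\to\overline I{}^{-\eps}$ is the restriction of $(2f_V^*,f_M^*)$ to $(\overline I{}^{-\eps})^*$.
Take a generic twist at $I$ and a generic odd $f_M$.
Then this restriction is generic among the maps that send each $A_j^{-\eps}$ into $f_V^*(A_j)\oplus(M^\eps)^*$.
Since $\dim A_j^{-\eps}/A_{j+1}^{-\eps}=r_{j-1}^{-\eps}(\nu)$, Lemma \ref{generic}(2) gives \eqref{F3}.

\emph{Outward cells.}
Dualizing the spaces of an outward cell gives an inward cell, and carries twists to twists and extensions of $t$ to extensions.
It preserves Jordan types and multiplicities, and reverses the rows of signed Young diagrams.
So the preceding two arguments apply.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main:forward} and \ref{main:backward}]
Consider the array $\G$ of Proposition \ref{growth}.
On long segments it equals $\rho$, by the definition of the type.
On the segments $[i,i]$ and $[i,i+1]$ it equals $\T(\tau)$, written as in \eqref{chain}.
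The forward rules determine the whole array from $m$ and its values on long segments.
This proves Theorem \ref{main:forward}.

By Theorem \ref{main:bijection}, any $\T\in\mathcal T$ equals $\T(\tau)$ for a unique $\tau$.
The backward rules determine the array of $\tau$, and the multiplicities $m$, from $\T$.
This proves Theorem \ref{main:backward}.
\end{proof}

Only finitely many cells need to be computed, since the array is $\Gamma$-invariant.
The backward procedure has stabilized once all diagrams with $q-p\in\{k,k+1\}$ have the same size.

\subsection{Examples}\label{examples}
Take the cycle with $n=1$ and $\dim V_0=2$.
Then $Z$ is the variety of commuting $2\times2$ matrices $x,y$ with $xy$ nilpotent, and all cells are parallel.
The five components are as follows, with segments listed up to translation.
\[
\begin{array}{c|ccccc}
m&2[0,0]&[0,1]&[0,0]&0&0\\
\rho&\varnothing&\varnothing&(1)&(2)&(1,1)\\\hline
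\lambda_0&(1,1)&(2)&(1,1)&(2)&(1,1)\\
\nu_0&\varnothing&(1)&(1)&(2)&(1,1)
\end{array}
\]

Next take the forked path with $V_0^+=V_0^-=V_1=\C$ and $V_2=0$.
Let $x:V_1\to V_0$ be an isomorphism onto $V_0^-$, so that $m^-[-1,1]=m^+[0,0]=1$.
In the cell of $[0,0]$, the diagram $\nu$ is a single box $-$, and $\lambda=\mu=(1)$.
Rule \eqref{F3} adds a box $+$ to its right.
Indeed, a generic conormal $y$ vanishes on $V_0^-$ but not on $V_0^+$, so $xy$ maps $V_0^+$ onto $V_0^-$.

\section{Duality and Change of Orientation}
\label{duality}

\subsection{Reversing Edges}
In the coordinates $(a_i,b_i)$, neither $Z$ nor the tableau of a point depends on the orientation.
Given a second orientation, let $\tau^\vee$ be the type, for that orientation, of a generic point of $Z(\tau)$.

\begin{proposition}\label{reverse}
The type $\tau^\vee$ is computed as follows.
Apply Theorem \ref{main:forward} to $\tau$.
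At each reversed edge, replace $\nu_i$ by the partition $\nu_i^*$ given by \eqref{eqToggle}, with $(\lambda,\mu)=(\lambda_i,\lambda_{i+1})$.
Then apply Theorem \ref{main:backward} for the new orientation.
\end{proposition}
\begin{proof}
The types $\tau$ and $\tau^\vee$ index the same component, so they have the same tableau.
Reversing an edge exchanges $\im a_i$ and $\im b_i$ in the definition of $\nu_i$.
Now use Lemma \ref{toggle}.
\end{proof}

In types $A$ and $D$, reversing all edges gives the projective duality between the orbits in $H$ and those in $H^*$ \cite{Pya}.
For the equioriented quiver of type $A$ this is the Zelevinsky involution, for which other algorithms are given in \cite{MW,KZ}.
Reversing only the middle edge in \S\ref{partial} gives the duality of \cite{Sin}.
In the first example of \S\ref{examples}, reversal acts by reflecting the table from left to right.

\subsection{Mixed Forks}\label{mixed}
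It remains to treat the orientations in which one leaf of a fork is a source and the other is a sink.
Let $n\geq2$, and let $B=V_0^\pm$ be the space at a leaf $\ell$.
Let $\alpha:B\to V_1$ and $\beta:V_1\to B$ be the two maps of a point $z\in Z$ at this leaf.
They satisfy $\beta\alpha=0$, and enter the other equations only through $\alpha\beta$.

We use the analogues for $Z$ of the operations on components in \cite{KS,BK}.
Define $z^\tp$ by replacing $B$ with $\im\beta$, and $z^\soc$ by replacing $B$ with $B/\ker\alpha$.
Choose an orientation without mixed forks in which $\ell$ is a sink.
Then $z\mapsto z^\tp$ deletes from $X$ all copies of the simple representation $S_\ell$, which is the segment $[0,0]$ with the sign of $\ell$.
It also replaces $y$ by the corresponding diagonal block.
The resulting map between the sets $\E(\tau)$ is surjective.

So $z\mapsto z^\tp$ sends the generic point of a component $C$ to the generic point of a component $C^\tp$.
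Moreover, $C$ is recovered from $C^\tp$ and $\dim B$ by restoring the copies of $S_\ell$.
The same holds for $C^\soc$, using an orientation in which $\ell$ is a source.
Theorems \ref{main:forward} and \ref{main:backward} thus compute both operations, and their inverses, on tableaux.

Now suppose that $\ell$ is a sink and the other leaf of its fork is a source.
Define $z'$ by replacing $(B,\alpha,\beta)$ with $\ker\beta$, its inclusion into $V_1$, and $\alpha\beta$.
On representations this is the reflection functor $X\mapsto X'$ at $\ell$, and the fork of $X'$ is no longer mixed.
Let $\tau'$ be the type of $z'$; it contains no copy of $S_\ell$.
We define the type of $z$ to be $(\tau',d)$, where $d=\dim\coker\beta$.
In type $D$ this is just the isomorphism class of $X$.
If both forks are mixed, we do the same at each; the two constructions do not interact.

\begin{proposition}
With this definition of types, Theorem \ref{main:bijection} holds for orientations with mixed forks.
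Let $C$ and $C'$ be the components of types $(\tau',d)$ and $\tau'$.
Then
\[
(C^\tp)^\soc=(C')^\tp,
\]
and $C^\tp$ has dimension $\dim B-d$ at $\ell$.
Hence the tableau of either of $C$, $C'$ is computed from that of the other by Theorems \ref{main:forward} and \ref{main:backward}.
\end{proposition}
\begin{proof}
The representation $X$ is determined by $X'$ and $d$, since $B\cong(V_1/\ker\beta)\oplus\C^d$.
The map $N(X)\to N(X')$ replaces $\alpha$ by $\alpha\beta$, and leaves $t_1$ unchanged.
By Lemma \ref{factor} it is surjective, with kernel $\Hom(\coker\beta,\ker\beta)$, whose dimension depends only on the type.
So the set $\E(\tau',d)$, defined as in \S\ref{types}, is an affine bundle over $\E(\tau')$.
The dimension count in Proposition \ref{Ztau} uses only \eqref{dimN}, \eqref{dimP} and the fact that the isomorphism class of $X$ determines, and is determined by, that of $\pi$.
It therefore applies unchanged, and Theorem \ref{main:bijection} follows as before.

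It also follows that $z'$ is generic in $C'$ when $z$ is generic in $C$.
Both $(z^\tp)^\soc$ and $(z')^\tp$ are obtained from $z$ by replacing $(B,\alpha,\beta)$ with $\im\alpha\beta$, its inclusion into $V_1$, and $\alpha\beta$.
This proves the identity.
Finally, each operation in it can be inverted once the dimension at $\ell$ is known.
\end{proof}

\end{document}
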